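\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{pgraph}[theorem]{{}}
\newcommand\ptitle[1]{(\textbf{#1})\ }

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\supp{supp}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\G{\Lambda}
\newcommand\Dl{\Delta}
\newcommand\Dlind{\Delta_{\mathrm{ind}}}
\newcommand\BCr{\mathrm{BC}_r}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
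\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\hL{\widehat{\mathcal L}}
\newcommand\hM{\widehat M}
\newcommand\hd{\mathfrak h}
\newcommand\td{\mathfrak t}
\newcommand\al{\alpha}
\newcommand\gm{\gamma}
\newcommand\ep{\varepsilon}
\newcommand\lm{\lambda}
\newcommand\sg{\sigma}
\newcommand\bi{{\bar\imath}}
\newcommand\bj{{\bar\jmath}}
\newcommand\cart[2]{\langle #1\mid #2^\vee\rangle}

\begin{document}

\title[The isomorphism problem for Lie tori]{The Isomorphism Problem for Lie Tori
and Unitary Lie Algebras of Type $\BCr$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A division graded Lie algebra is graded by a root lattice and by an abelian group $\G$ in such a way that its nonzero homogeneous root vectors are invertible. Lie tori are the basic examples. We prove that two centreless division graded Lie algebras with torsion-free groups $\G$, over any field of characteristic $0$, are isomorphic as ungraded algebras if and only if they are isotopic. We extend the Allison--Benkart structure theorem for type $\BCr$, $r\ge3$, from Lie tori to division graded Lie algebras. For torsion-free groups, we show that the resulting unitary Lie algebras are isomorphic precisely when their Witt indices agree and the anisotropic parts of their forms are similar. Over a quadratically closed field, it follows that the isomorphism classes of centreless Lie $n$-tori of type $\BCr$, $r\ge 3$, correspond to the affine equivalence classes of pairs consisting of a quadric in $\Z_2^n$ and a nonempty subset of that quadric. The same holds for unitary Lie $n$-tori with $r=2$ and, apart from two coincidences, with $r=1$. This solves the isomorphism problem for special unitary Lie tori, which was left open by Allison.
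\end{abstract}
\maketitle
\tableofcontents

\section{INTRODUCTION}

The root space decomposition of a finite-dimensional central simple Lie algebra of characteristic $0$ is determined by the algebra, because its maximal split toral subalgebras are conjugate \cite[Chap.~I]{S}. Likewise, apart from some coincidences in low dimension, a special unitary Lie algebra determines its hermitian form up to similarity. In this paper we establish graded, infinite-dimensional versions of both facts. We use them to classify the centreless Lie $n$-tori of type $\BCr$, $r\ge3$, as abstract Lie algebras.

Division graded Lie algebras and Lie tori were introduced by Yoshii (\cite{Y1}, \cite{Y2}). They carry a \emph{root grading} and an \emph{external grading} by an abelian group $\G$. Centreless Lie tori with $\G\simeq\Z^n$, called centreless Lie $n$-tori, are the input for Neher's construction of extended affine Lie algebras \cite{N}. There are three equivalence relations on these algebras, each implying the next. \emph{Bi-isomorphism} preserves both gradings, \emph{isotopy} allows the external degrees to be shifted on each root space (\cite{ABFP}, \cite{AF}), and \emph{isomorphism} ignores the gradings.

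Allison and Benkart \cite{AB} proved that the centreless Lie tori of type $\BCr$, $r\ge3$, are unitary, and they classified the $n$-tori among them up to bi-isomorphism. They asked for a classification up to isotopy, and for an extension of their theorems to division graded Lie algebras \cite[Rem.~8.1.2 and 8.1.3]{AB}. Later, Allison \cite{A} studied isomorphism of centreless Lie $n$-tori that are \emph{fgc}, that is, finitely generated over their centroids. Working over an algebraically closed field, he deduced that isomorphism implies isotopy from a conjugacy theorem of Chernousov, Gille and Pianzola \cite{CGP}, whose proof uses group schemes and buildings. He then solved the isomorphism problem for every family except the special unitary one. Conjugacy for the non-fgc Lie $n$-tori was proved by Chernousov, Neher and Pianzola \cite{CNP}, using the description of these algebras as special linear algebras over quantum tori and reduction to positive characteristic. These isomorphism and conjugacy theorems for Lie tori all require $\G$ to be finitely generated.

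Chapters \ref{sec:prelim} and \ref{sec:comp} contain background and a conjugacy result for completions. In Chapter \ref{sec:iso} we prove our first main theorem (Theorem \ref{thm:iso}): isomorphism implies isotopy for all centreless division graded Lie algebras with torsion-free grading groups. For Lie $n$-tori, at least over algebraically closed fields, this is known from the work just cited. What is new is that $\G$ may be any torsion-free group and the homogeneous spaces may have any dimension. The proof is elementary, treats all root systems and all fields of characteristic $0$ together, and uses no classification.

In Chapter \ref{sec:unitary} we prove the structure theorem for centreless division graded Lie algebras of type $\BCr$, $r\ge3$ (Theorem \ref{thm:structure}). The case of type $\mathrm B_r$ is due to Yoshii \cite{Y2}. We then give a criterion for isomorphism in which no grading appears (Theorem \ref{thm:similar}). Chapter \ref{sec:ntori} classifies the unitary Lie $n$-tori up to isomorphism for all $r\ge1$ (Theorem \ref{thm:class}), which is the case left open in \cite{A}. Chapter \ref{sec:conclude} shows that the torsion-free and division hypotheses cannot be dropped.

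Our use of completions and leading terms comes from valuation theory; compare \cite{RTW} and the role of Laurent series fields in \cite{CGP}. The main new step is a growth argument (\ref{pg:growth}), which shows that certain differences of leading degrees do not depend on the completion.

\section{PRELIMINARIES}\label{sec:prelim}

\subsection{Notational conventions}

Algebras and their isomorphisms are over \emph{a field $\F$ of characteristic $0$}. We let $\Dl$ be a finite irreducible root system, possibly nonreduced, with $0\notin\Dl$. It has root lattice $Q$, indivisible roots $\Dlind$, reflections $s_\mu$ and Weyl group $W$. If $\G$ is an abelian group and $\cL=\bigoplus\cL_\mu^\sg$ is graded by $Q\times\G$, we put $\cL_\mu=\bigoplus_\sg\cL_\mu^\sg$, $\cL^\sg=\bigoplus_\mu\cL_\mu^\sg$ and $\G_\mu=\{\sg\mid\cL_\mu^\sg\ne0\}$.

\subsection{Division graded Lie algebras and isotopy}

\begin{definition}
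A \emph{division $(\Dl,\G)$-graded Lie algebra} is a $(Q\times\G)$-graded Lie algebra $\cL$ with the following properties.
\begin{description}
\item[(D1)] $\cL_\mu=0$ for $\mu\notin\Dl\cup\{0\}$, and $\cL_\mu^0\neq0$ for $\mu\in\Dlind$.
\item[(D2)] If $\mu\in\Dl$, each nonzero $e\in\cL_\mu^\sg$ has an \emph{inverse}, that is, an element $f\in\cL_{-\mu}^{-\sg}$ such that $\ad[e,f]$ acts on $\cL_\nu$ as the scalar $\cart\nu\mu$ for all $\nu\in Q$.
\item[(D3)] The spaces $\cL_\mu$, $\mu\in\Dl$, generate $\cL$.
\item[(D4)] The sets $\G_\mu$, $\mu\in\Dl$, generate $\G$.
\end{description}
It is a \emph{Lie $\G$-torus} if moreover $\dim\cL_\mu^\sg\le1$ for all $\mu\in\Dl$ and $\sg\in\G$.
\end{definition}

\begin{definition}\label{def:isotopy}
Let $\cL'$ be a second such algebra, graded by $Q'\times\G'$. An \emph{isotopy} is an algebra isomorphism $\psi:\cL\to\cL'$ for which there are group isomorphisms $a:Q\to Q'$, $b:\G\to\G'$ and a homomorphism $c:Q\to\G'$ with
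\[\psi(\cL_\mu^\sg)={\cL'}_{a(\mu)}^{\,b(\sg)+c(\mu)}\qquad(\mu\in Q,\ \sg\in\G).\]
If $c=0$, then $\psi$ is a \emph{bi-isomorphism}.
\end{definition}

\subsection{Basics on the centreless case}\label{subsec:basics}

\emph{In this section, $\cL$ is a centreless division $(\Dl,\G)$-graded Lie algebra.}

The element $h_\mu=[e,f]$ in (D2) depends only on $\mu$. The span $\hd$ of these elements is abelian of dimension equal to the rank of $\Dl$. We view $\Dl$ as a root system in $\hd^*$, so that the $\cL_\mu$ are the weight spaces of $\hd$. The $\mathfrak{sl}_2$-triple $(e,h_\mu,f)$ acts locally finitely on $\cL$. Hence $\ad e:\cL_0\to\cL_\mu$ is surjective, and
\begin{equation}\label{eq:sl2}
(\ad e)^k:\cL_\nu\to\cL_{s_\mu\nu}\ \text{ is bijective if }k=-\cart\nu\mu\ge0.
\end{equation}
The automorphism $\exp(\ad e)\exp(-\ad f)\exp(\ad e)$ maps $\cL_\nu^\tau$ onto $\cL_{s_\mu\nu}^{\tau-\cart\nu\mu\sg}$. Taking $\sg=0$, we see that each element of $W$ is induced by a bi-isomorphism of $\cL$ that preserves external degrees. In particular, the set of roots $\mu$ with $\cL_\mu\ne0$ is $\Dl$ or $\Dlind$. Since these have the same root lattice, \emph{we may and do assume until the end of Chapter \ref{sec:iso} that $\cL_\mu\ne0$ for all $\mu\in\Dl$}.

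\begin{lemma}\label{lem:extend}
Let $R=\{(\mu,\sg)\mid\mu\in\Dl,\ \sg\in\G_\mu\}$, and let $\al$ belong to a base of $\Dl$.
\begin{itemize}
\item[(a)] For each $\sg\in\G$ there is an integer $k\neq 0$ with $k\sg\in\G_\al$.
\item[(b)] Let $T$ be a torsion-free abelian group, and let $d:R\to T$ satisfy
\begin{equation}\label{eq:reflect}
d\bigl(s_\mu\nu,\ \tau-\cart\nu\mu\sg\bigr)=d(\nu,\tau)-\cart\nu\mu\, d(\mu,\sg)
\end{equation}
for $(\mu,\sg),(\nu,\tau)\in R$. Then $d(\mu,\sg)=b(\sg)+c(\mu)$ for some homomorphisms $b:\G\to T$ and $c:Q\to T$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove both parts together; for (a) one may take $d=0$. Subtracting a homomorphism of $Q$, we can assume that $d(\beta,0)=0$ for all simple roots $\beta$. Then $d(\omega\nu,\tau)=d(\nu,\tau)$ for $\omega\in W$. Put $S=\G_\al$, and $b(\sg)=d(\al,\sg)$ for $\sg\in S$.

Taking $\mu=\al$ and $\nu=\mp\al$ gives $\tau\pm2\sg\in S$ and $b(\tau\pm2\sg)=b(\tau)\pm2b(\sg)$ for $\sg,\tau\in S$. As $b(0)=0$, we obtain $2\langle S\rangle\subseteq S$ and $b(2\sum n_i\sg_i)=2\sum n_ib(\sg_i)$ for $n_i\in\Z$ and $\sg_i\in S$. Since $T$ is torsion-free, $b$ extends to a homomorphism on $\langle S\rangle$.

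Given $(\nu,\tau)\in R$, choose $\mu\in W\al$ with $k=-\cart\mu\nu\ne0$. Reflecting $(\mu,0)$ in $(\nu,\tau)$ shows that $k\tau\in S$ and $b(k\tau)=k\,d(\nu,\tau)$. By (D4), $\G/\langle S\rangle$ is a torsion group, which proves (a). Moreover $b$ extends to a homomorphism $\G\to\mathbb Q\otimes T$, and then $b(\tau)=d(\nu,\tau)$. By (D4) again, $b(\G)\subseteq T$.
\end{proof}

\section{COMPLETIONS AND CONJUGACY}\label{sec:comp}

Throughout this chapter, \emph{$\cL$ is a centreless division $(\Dl,\G)$-graded Lie algebra, $\G$ is torsion-free, and $w\in\Hom(\G,\R)$}. We fix a total order on the group $\G$ that is \emph{compatible} with $w$, in the sense that $w(\sg)<w(\tau)$ implies $\sg<\tau$. Such an order is obtained by ordering $\ker w$.

\subsection{The completion}

Call $\Omega\subseteq\G$ \emph{left-finite} if $\{\sg\in\Omega\mid w(\sg)\le t\}$ is finite for all $t\in\R$. Finite unions and finite sums of such sets are left-finite. The formal sums $x=\sum x^\sg$, $x^\sg\in\cL^\sg$, with left-finite support form a Lie algebra $\hL=\bigoplus_\mu\hL_\mu$.

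For $x\ne0$, let $\deg x$ be the least element of $\supp x$. We call $x^{\deg x}$ the \emph{leading term} of $x$, and we put $w(x)=w(\deg x)$ and $w(0)=\infty$. In the topology defined by $w$, the algebra $\hL$ is complete and $\cL$ is dense.

Let $\mu,\nu\in\Dl$ with $k=-\cart\nu\mu\ge0$. Applying \eqref{eq:sl2} to leading terms, as is done for Lie tori in \cite[\S3]{A}, we find that nonzero elements $x\in\hL_\mu$ and $y\in\hL_\nu$ satisfy
\begin{equation}\label{eq:domain}
(\ad x)^ky\ne0\quad\text{and}\quad\deg\bigl((\ad x)^ky\bigr)=k\deg x+\deg y.
\end{equation}
Also, an element of $\hL$ that commutes with every $\cL_\mu$, $\mu\in\Dl$, is zero, since its homogeneous terms are central in $\cL$.

We say that $z\in\hL$ is \emph{integral} if $\ad z$ is diagonalizable on $\hL$ with finitely many eigenvalues, all of them integers.

\begin{lemma}\label{lem:zero}
Let $z\in\hL_0$.
\begin{itemize}
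\item[(a)] If $\ad z$ is nilpotent on $\hL$, then $z=0$.
\item[(b)] If $z$ is integral, then $z\in\hd$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $e,f$ be as in (D2). Then $e(t)=\exp(t\ad z)e$ and $f(t)=\exp(t\ad z)f$ are polynomials in $t$, say of degrees $p$ and $q$, and $(\ad e(t))^2f(t)=-2e(t)$. By \eqref{eq:domain}, $2p+q=p$, so $p=0$. Thus $z$ commutes with every such $e$.

(b) For $\mu\in\Dl$, let $I_\mu$ be the set of eigenvalues of $\ad z$ on $\hL_\mu$. By \eqref{eq:domain}, if $p\in I_\mu$, $q\in I_\nu$ and $k=-\cart\nu\mu\ge0$, then $kp+q\in I_{s_\mu\nu}$. The case $\nu=-\mu$ gives
\[\max I_\mu+\max I_{-\mu}\le0\le\min I_\mu+\min I_{-\mu}.\]
So $I_\mu$ consists of a single number $p_\mu$, with $p_{-\mu}=-p_\mu$. It follows that $p_{s_\mu\nu}=p_\nu-\cart\nu\mu p_\mu$ for all $\mu,\nu\in\Dl$. These relations persist if we subtract an element of $\hd$ from $z$, so we can assume that $p_\al=0$ for the simple roots $\al$. Then $\mu\mapsto p_\mu$ is $W$-invariant. Hence $p_\mu=p_{-\mu}=-p_\mu$ for all $\mu$, and $z=0$.
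\end{proof}

\subsection{Conjugacy of integral elements}\label{subsec:conj}

\emph{In this section, $\G_0$ is a subgroup of $\G$ on which $w$ is injective.} Let $\cG=\bigoplus_\mu\cG_\mu$ be the closed subalgebra of elements of $\hL$ with support in $\G_0$. Let $E$ be the group of automorphisms of $\hL$ generated by the maps $\exp(\ad x)$, where $x\in\cG$ and $\ad x$ is nilpotent on $\hL$.

For each $g\in E$ there are a left-finite set $\Omega\subseteq\G_0$ and a constant $C$ such that
\begin{equation}\label{eq:bounded}
\supp(gx)\subseteq\supp x+\Omega\quad\text{and}\quad|w(gx)-w(x)|\le C\qquad(0\ne x\in\hL).
\end{equation}
Indeed, the inclusion holds for the generators and passes to products, and the inequality follows from the inclusions for $g$ and $g^{-1}$. In particular, $g$ is a homeomorphism and $g\cG=\cG$.

\begin{lemma}\label{lem:inverse}
If $\mu\in\Dl$ and $0\ne x\in\cG_\mu$, then $[x,y]=h_\mu$ for some $y\in\cG_{-\mu}$.
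\end{lemma}

\begin{proof}
Let $e\in\cL_\mu^\sg$ be the leading term of $x$, with inverse $f$. Since $w$ is injective on $\G_0$, we have $x=e+r_1$ with $w(r_1)\ge w(\sg)+\epsilon$ for some $\epsilon>0$.

Suppose that $r_k\in\cG_\mu$ and $w(r_k)\ge w(\sg)+k\epsilon$. Solving term by term, we find $z_k\in\cG_0$ with $[e,z_k]=r_k$ and $w(z_k)\ge k\epsilon$. The series $\exp(\ad z_k)$ converges to an automorphism that preserves $w$ and each $\cG_\nu$, and fixes $h_\mu$. It sends $e+r_k$ to $e+r_{k+1}$, where
\[w(r_{k+1})\ge w(\sg)+2k\epsilon\ge w(\sg)+(k+1)\epsilon.\]
Put $g_k=\exp(\ad z_k)\cdots\exp(\ad z_1)$ and $y_k=g_k^{-1}f$. Then $w(y_k-y_{k-1})\ge k\epsilon-w(\sg)$, so $y_k$ converges to some $y\in\cG_{-\mu}$. Finally, $[x,y_k]=h_\mu+g_k^{-1}[r_{k+1},f]$ converges to $h_\mu$.
\end{proof}

\begin{lemma}\label{lem:eliminate}
Let $\cN=\bigoplus_{i>0}\cN(i)$ be a subalgebra of $\cG$, graded by finitely many positive elements of a totally ordered abelian group, whose elements are ad-nilpotent on $\hL$. Suppose that $h\in\cG$ and that $\ad h$ acts on each $\cN(i)$ as a scalar $\lm_i$. If $n\in\cN$, then some product of maps $\exp(\ad x)$, $x\in\cN$, sends $h+n$ to $h+n'$, where $n'\in\cN$ and $[h,n']=0$.
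\end{lemma}

\begin{proof}
Write $n=\sum n_i$, and let $i$ be least with $\lm_in_i\ne0$. The map $\exp(\lm_i^{-1}\ad n_i)$ removes the term $n_i$ from $h+n$, and otherwise changes only terms of degree greater than $i$. We repeat this finitely many times.
\end{proof}

\begin{proposition}\label{prop:conj}
If $h\in\cG$ is integral, then $gh\in\hd$ for some $g\in E$.
\end{proposition}

\begin{proof}
Replace $h$ by an $E$-conjugate for which $\td=\{t\in\hd\mid[t,h]=0\}$ has the largest possible dimension. By Lemma \ref{lem:zero}\,(b), it suffices to prove that $\td=\hd$. Suppose not.

The centralizer $\cM=\bigoplus_{\nu(\td)=0}\cG_\nu$ of $\td$ in $\cG$ contains $h$ and $\hd$, so $\ad h$ is nonzero on $\cM$. Let $\cM(i)$ denote its eigenspaces there, and let $m$ be an eigenvalue on $\cM$ of largest absolute value. Replacing $h$ by $-h$ if necessary, we assume that $m>0$. Put $\cN=\bigoplus_{i>0}\cM(i)$ and choose $0\ne x\in\cM(m)$. All elements of $\cN$ are ad-nilpotent on $\hL$.

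Order the group $Q$ totally, and let $x_\mu$ be the lowest nonzero $Q$-component of $x$. Then $\ad x_\mu$ is nilpotent, so $\mu\ne0$ by Lemma \ref{lem:zero}\,(a). Since $\mu(\td)=0$, we have $h_\mu\notin\td$. Choose $y\in\cG_{-\mu}\subseteq\cM$ with $[x_\mu,y]=h_\mu$, and put $z=[x,y]$. The choices of $m$ and $\mu$ give
\[z\in\bigoplus_{i\ge0}\cM(i)\qquad\text{and}\qquad z\in h_\mu+\bigoplus_{\nu>0}\cM_\nu.\]
By the first relation, $\ad z$ maps $\F h+\cN$ into $\cN$. By the second relation and Lemma \ref{lem:eliminate}, there is $g\in E$ fixing $\td$ pointwise such that $z$ is the sum of $z_s=g^{-1}h_\mu$ and an ad-nilpotent element commuting with $z_s$.

Thus $\ker(\ad z_s)$ is the generalized null space of the algebraic operator $\ad z$. The projection $\pi$ onto this space is a polynomial in $\ad z$ with constant term $1$. Hence $\pi(h)\in h+\cN$. As $\ad h$ is injective on $\cN$, Lemma \ref{lem:eliminate} shows that $\pi(h)$ is $E$-conjugate to $h$. But $\pi(h)$ commutes with $\td$ and $z_s$, so $g\pi(h)$ commutes with $\td\oplus\F h_\mu$. This contradicts the choice of $h$.
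\end{proof}

\section{THE ISOMORPHISM THEOREM}\label{sec:iso}

\subsection{Statement of the isomorphism theorem}

\begin{theorem}[\textbf{Isomorphism theorem}]\label{thm:iso}
Let $\cL$ be a centreless division $(\Dl,\G)$-graded Lie algebra and $\cL'$ a centreless division $(\Dl',\G')$-graded Lie algebra over a field of characteristic $0$. Suppose that $\G$ and $\G'$ are torsion-free. Then $\cL$ and $\cL'$ are isomorphic if and only if they are isotopic.
\end{theorem}

An isotopy sends $h_\mu$ to $h'_{a(\mu)}$. So the theorem implies that the subalgebras $\hd$ and $\hd'$ attached to two such gradings of one algebra are conjugate under its automorphism group.

\subsection{Proof of the isomorphism theorem}

Only one implication needs proof. We identify $\cL$ and $\cL'$ by an isomorphism, so that we have one algebra with two gradings. We write $\supp'x$ for the $\G'$-support of $x$, and we apply Chapter \ref{sec:comp} to the primed grading.

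\begin{pgraph}\ptitle{Preparation}
Fix $h\in\hd$ such that the numbers $\mu(h)$, $\mu\in\Dl\cup\{0\}$, are distinct integers. Let $\G_0'$ be the group generated by the finite set $\supp'h$. A \emph{frame} is a triple $(w,<,g)$, where $w\in\Hom(\G',\R)$ is injective on $\G'_0$, $<$ is a compatible order, and $g$ is an element of the corresponding group $E$ with $gh\in\hd'$.

Polynomial identities for $\ad h$ extend by continuity from $\cL$ to $\hL'$, so $h$ is integral. By Proposition \ref{prop:conj}, every pair $(w,<)$ as above belongs to a frame. Note also that if $\G_1'\subseteq\G'$ is finitely generated, then the injective homomorphisms $\G'_1\to\R$ span $\Hom(\G_1',\R)$, and each of them extends to $\G'$.

Consider a frame. For $\mu\in\Dl$, the operator $\ad h_\mu$ is a polynomial in $\ad h$ without constant term, on $\cL$ and hence on $\hL'$. So $gh_\mu$ is integral and commutes with $\hd'$, and Lemma \ref{lem:zero}\,(b) gives $g\hd\subseteq\hd'$. By symmetry $\dim\hd=\dim\hd'$, so $g\hd=\hd'$.

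The projections onto the spaces $\cL_\mu$ are also polynomials in $\ad h$. Therefore $\hd$ has the same weights on $\hL'$ as on $\cL$. It follows that $g$ induces an isomorphism $a:Q\to Q'$ with $a(\Dl)=\Dl'$ and $g\cL_\mu\subseteq\hL'_{a(\mu)}$. Being an isomorphism of root systems, $a$ preserves Cartan integers.

For $0\neq x\in\cL$ we define
\[v(x)=\deg(gx)\in\G'.\]
If $\mu,\nu\in\Dl$ and $k=-\cart\nu\mu\ge0$, then \eqref{eq:domain} gives
\begin{equation}\label{eq:v}
v\bigl((\ad x)^ky\bigr)=kv(x)+v(y)\qquad(0\ne x\in\cL_\mu,\ 0\ne y\in\cL_\nu).
\end{equation}
In particular $v(f)=-v(e)$ for $e,f$ as in (D2), because $(\ad e)^2f=-2e$.
\end{pgraph}

\begin{pgraph}\label{pg:growth}\ptitle{Independence of the frame}
Let $\mu\in\Dl$, and let $e_0\in\cL_\mu^\sg$ and $e_1\in\cL_\mu^\tau$ be nonzero, with inverses $f_0$ and $f_1$. For $k\ge0$ put
\[x_k=\bigl((\ad e_1)^2(\ad f_0)^2\bigr)^ke_0,\qquad x_{-k}=\bigl((\ad e_0)^2(\ad f_1)^2\bigr)^ke_0.\]
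Given a frame, let $\delta=v(e_1)-v(e_0)$. By \eqref{eq:v},
\[0\ne x_k\in\cL_\mu^{\sg+2k(\tau-\sg)}\quad\text{and}\quad v(x_k)=v(e_0)+2k\delta\qquad(k\in\Z).\]
We claim that there is a finite set $B\subseteq\G'$ such that
\begin{equation}\label{eq:growth}
\supp'x_k\subseteq2k\delta+B\qquad(k\in\Z).
\end{equation}
The elements $x_k$ were defined without reference to a frame, so the claim implies that \emph{$\delta$ is the same for all frames}.

To prove the claim, choose a second frame with first entry $-w$, and let $\delta^-$ be the corresponding difference. By \eqref{eq:bounded},
\[\min w(\supp'x_k)=2k\,w(\delta)+O(1),\qquad\max w(\supp'x_k)=2k\,w(\delta^-)+O(1).\]
The minimum is at most the maximum for $k$ of either sign, so $w(\delta)=w(\delta^-)$. Hence $w$ is bounded on the set
\[D=\{\rho-\rho'\mid\rho,\rho'\in\supp'x_k\text{ for some }k\}.\]
This holds for every $w$ that is injective on $\G_0'$. Now $D$ lies in the finitely generated group $\G_1'$ generated by $\G_0'$ and the $\G'$-supports of $e_0,e_1,f_0,f_1$. So all elements of $\Hom(\G_1',\R)$ are bounded on $D$, and $D$ is finite.

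Return to the given frame, with $\Omega$ and $C$ as in \eqref{eq:bounded}. If $\rho\in\supp'x_k$, then
\[v(x_k)-\rho\in D+\Omega\quad\text{and}\quad w(v(x_k)-\rho)\le C.\]
Since $D+\Omega$ is left-finite, $v(x_k)-\rho$ lies in a finite set independent of $k$. This proves \eqref{eq:growth}.
\end{pgraph}

\begin{pgraph}\ptitle{The homomorphisms $b$ and $c$}
We now fix a frame. We show first that $v$ is constant on $\cL_\mu^\sg\setminus\{0\}$ for $\mu\in\Dl$. Suppose that $e_0,e_1$ lie in this set and that $\delta=v(e_1)-v(e_0)>0$. Then $v(e_0+e_1)-v(e_0)=0$. Let $v^-$ come from a frame whose first two entries are $-w$ and the reverse order. By \ref{pg:growth}, $v^-(e_1)-v^-(e_0)=\delta$, which is negative in the reverse order. Thus $v^-(e_0+e_1)-v^-(e_0)=\delta$. This contradicts \ref{pg:growth} for the pair $e_0,\,e_0+e_1$.

Let $d(\mu,\sg)$ be the constant value. By \eqref{eq:v}, it satisfies \eqref{eq:reflect} when $\cart\nu\mu\le0$. The other case follows because $d(-\mu,-\sg)=-d(\mu,\sg)$. So Lemma \ref{lem:extend} provides homomorphisms $b:\G\to\G'$ and $c:Q\to\G'$ with $d(\mu,\sg)=b(\sg)+c(\mu)$. By (D3), $\cL_0^\sg$ is the sum of the spaces $[\cL_\mu^\tau,\cL_{-\mu}^{\sg-\tau}]$ with $\mu\in\Dl$ and $\tau\in\G$. Consequently,
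\begin{equation}\label{eq:lower}
v(x)\ge b(\sg)+c(\mu)\ \text{ for }0\ne x\in\cL_\mu^\sg,\quad\text{with equality if }\mu\ne0.
\end{equation}
\end{pgraph}

\begin{pgraph}\ptitle{$b$ is injective}
By \eqref{eq:lower} and \eqref{eq:bounded}, for each $\sg$ the function $w$ is bounded below on the union of the $\G'$-supports of all elements of $\cL^\sg$. The frame was arbitrary, and we may interchange the two gradings. Thus there is a finitely generated subgroup $\G_0\subseteq\G$ with the following property. If $u\in\Hom(\G,\R)$ is injective on $\G_0$ and $\rho\in\G'$, then $u$ is bounded below on the union of the $\G$-supports of all elements of ${\cL'}^\rho$.

Suppose that $\tau\in\G_\al$, where $\al$ is a simple root, and that $b(\tau)=0$. Apply \ref{pg:growth} with $\mu=\al$ and $\sg=0$. Then $\delta=0$, so by \eqref{eq:growth} all $x_k$ lie in $\bigoplus_{\rho\in B}{\cL'}^\rho$. Since $x_k$ has $\G$-degree $2k\tau$, the numbers $2k\,u(\tau)$, $k\in\Z$, are bounded below. Hence $u(\tau)=0$. Choosing $u$ injective on $\G_0+\Z\tau$, we get $\tau=0$. By Lemma \ref{lem:extend}\,(a), $b$ is injective.
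\end{pgraph}

\begin{pgraph}\ptitle{Conclusion of the proof}
Let $\psi:\cL\to\cL'$ be the linear map that sends $x\in\cL_\mu^\sg$ to the component of $gx$ of degree $b(\sg)+c(\mu)$. By \eqref{eq:lower}, $gx$ has no lower components, so $\psi$ is a Lie algebra homomorphism.

Since $a$ and $b$ are injective, $\ker\psi$ is a $(Q\times\G)$-graded ideal. By \eqref{eq:lower} it lies in $\cL_0$. It therefore commutes with each $\cL_\mu$, $\mu\in\Dl$, and is zero.

Next let $0\ne y\in{\cL'}_{a(\mu)}^{\,\rho}$ with $\mu\in\Dl$. As $g\cL$ is dense, there is $x\in\cL$ with $w(gx-y)>w(\rho)$. We may replace $x$ by its component in $\cL_\mu$. Then $y$ is the leading term of $gx$. The nonzero components $x^\sg$ have distinct values $v(x^\sg)$, so $y=\psi(x^\sg)$ for one of them. By (D3), $\psi$ is surjective.

It follows that $\psi(\cL_\mu^\sg)={\cL'}_{a(\mu)}^{\,b(\sg)+c(\mu)}$ and that $\G'_{a(\mu)}=b(\G_\mu)+c(\mu)$. For $\mu\in\Dlind$ the last set contains $0$, so $c(Q)\subseteq b(\G)$. Now (D4) shows that $b$ is surjective, and $\psi$ is an isotopy.\qed
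\end{pgraph}

\section{UNITARY LIE ALGEBRAS OF TYPE $\BCr$}\label{sec:unitary}

In this chapter $r\ge1$, the indices $i,j$ run from $1$ to $2r$, and $\bi=2r+1-i$. The roots of $\BCr$ are the $\ep_i$ and the $\ep_i+\ep_j$ with $j\ne\bi$, where $\ep_\bi=-\ep_i$. As in \cite{AB}, the root spaces for $2\ep_i$ may be zero, so that type $\mathrm B_r$ is included.

\subsection{The construction}

Let $(\cA,-)$ be a unital associative algebra with involution. Let $\xi$ be a hermitian form on a right $\cA$-module $Y$, linear in the second variable, and let $y_0\in Y$ satisfy $\xi(y_0,y_0)=1$. Extend $\xi$ to the orthogonal sum $X$ of $Y$ and a free module with basis $x_1,\dots,x_{2r}$, where $\xi(x_i,x_j)=\delta_{i\bj}$.

The operators $U(x,y):z\mapsto x\xi(y,z)-y\xi(x,z)$ on $X$ satisfy $U(x\al,y)=U(x,y\bar\al)$. Also $[T,U(x,y)]=U(Tx,y)+U(x,Ty)$ for $T$ in their span. For $y\in Y$, $\al\in\cA$ and $j\ne\bi$, put
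\[u_i(y)=U(y,x_i),\qquad u_{ij}(\al)=U(x_i\al,x_j),\qquad h_i=U(x_i,x_\bi).\]
Let $\cB$ be the Lie algebra generated by the $u_i(y)$ and $u_{ij}(\al)$, and put
\[\cS_r(\xi)=\cB/Z(\cB).\]
We use the same symbols for elements of $\cB$ and their images.

We recall the following from \cite[\S4.2]{AB}. The algebra $\cB$ contains the $h_i$, and it is graded by its root spaces relative to their span. The root spaces for $\ep_i$, for $\ep_i+\ep_j$ $(j\ne i,\bi)$ and for $2\ep_i$ are $u_i(Y)$, $u_{ij}(\cA)$ and $\{u_{ii}(\beta)\mid\bar\beta=-\beta\}$. In each case the parameter is unique. The coroots of these roots are $2h_i$, $h_i+h_j$ and $h_i$. Moreover,
\begin{align}
[u_{ij}(\al),u_\bi(y)]&=-u_j(y\al)&&(j\ne i,\bi),\label{eq:u1}\\
[u_i(y),u_j(z)]&=-u_{ij}(\xi(y,z))&&(j\ne\bi).\label{eq:u2}
\end{align}
By \eqref{eq:u2} with $y=y_0$, the spaces $u_i(Y)$ generate $\cB$. Since $\cB$ is perfect, $\cS_r(\xi)$ is centreless.

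\begin{definition}
We call the form $\xi$ on $Y$ a \emph{division $\G$-form} if:
\begin{itemize}
\item[(i)] $(\cA,-)$ is $\G$-graded, and its nonzero homogeneous elements are invertible;
\item[(ii)] $Y$ is a graded module whose support generates $\G$, with $y_0\in Y^0$;
\item[(iii)] $\xi(Y^\sg,Y^\tau)\subseteq\cA^{\sg+\tau}$, and $\xi(y,y)\ne0$ for all nonzero homogeneous $y\in Y$.
\end{itemize}
Giving each $x_i$ degree $0$ then makes $\cS_r(\xi)$ a $(Q\times\G)$-graded algebra.
\end{definition}

If all $\cA^\sg$ and $Y^\sg$ have dimension at most $1$, then $Z(\cB)=0$ and $\cS_r(\xi)$ is the unitary Lie torus $\mathfrak{su}(X,\xi)$ of Allison and Benkart \cite[Prop.~6.2.1]{AB}.

\subsection{The structure theorem}

The next theorem extends \cite[Thm.~6.3.1]{AB}, and its proof follows the same plan.

\begin{theorem}[\textbf{Structure theorem}]\label{thm:structure}
Let $\G$ be any abelian group.
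\begin{itemize}
\item[(a)] If $r\ge1$ and $\xi$ is a division $\G$-form, then $\cS_r(\xi)$ is a centreless division $(\BCr,\G)$-graded Lie algebra.
\item[(b)] If $r\ge3$, every centreless division $(\BCr,\G)$-graded Lie algebra $\cL$ is bi-isomorphic to $\cS_r(\xi)$ for some division $\G$-form $\xi$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Only (D2) is not immediate. Let $y\in Y$ and $\al,\beta\in\cA$ be nonzero and homogeneous with $\bar\beta=-\beta$, and let $j\ne i,\bi$. The rules for $U$ give
\begin{gather*}
[u_i(y),u_\bi(y\,\xi(y,y)^{-1})]=-h_i,\qquad[u_{ij}(\al),u_{\bj\bi}(\al^{-1})]=h_i+h_j,\\
[u_{ii}(\beta),u_{\bi\bi}(\beta^{-1})]=4h_i.
\end{gather*}
Each right side is a nonzero multiple of the required coroot.

(b) Choose nonzero elements of degree $0$ in the root spaces of the simple roots. Together with their inverses they satisfy Serre's relations. So they generate a split simple subalgebra $\mathfrak g\subseteq\cL^0$ of type $\mathrm B_r$, with Cartan subalgebra $\hd$.

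We apply the recognition theorem of Allison, Benkart and Gao \cite[Thm.~3.10]{ABG}, in the form \cite[Thm.~4.2.4\,(b)]{AB}. It concerns a centreless Lie algebra containing such a pair $(\mathfrak g,\hd)$, $r\ge3$, that is a sum of weight spaces for $\hd$ with weights in $\BCr\cup\{0\}$ and is generated by those of nonzero weight. It states that the algebra is isomorphic to $\cS_r(\xi)$ for some ungraded $(\cA,-)$, $Y$, $\xi$ and $y_0$. Moreover, $\hd$ corresponds to the span of the $h_i$, and $\mathfrak g$ to the span of the $h_i$, $u_{ij}(1)$ and $u_i(y_0)$. We make this identification, which also identifies the root gradings.

Grade the vector spaces $Y$ and $\cA$ by $u_1(Y^\sg)=\cL_{\ep_1}^\sg$ and $u_{12}(\cA^\sg)=\cL_{\ep_1+\ep_2}^\sg$. Then $y_0\in Y^0$. Since the $u_{ij}(1)$ have degree $0$, repeated use of \eqref{eq:u1} gives $u_i(Y^\sg)=\cL_{\ep_i}^\sg$ for all $i$. Now \eqref{eq:u1} and \eqref{eq:u2} show that $Y^\sg\cA^\tau\subseteq Y^{\sg+\tau}$ and $\xi(Y^\sg,Y^\tau)\subseteq\cA^{\sg+\tau}$. As $\al\beta=\xi(y_0,y_0\al\beta)$ and $\bar\al=\xi(y_0\al,y_0)$, the algebra with involution $(\cA,-)$ is graded.

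If $0\ne\al\in\cA^\sg$, then $\ad u_{12}(\al):\cL_{-\ep_1}\to\cL_{\ep_2}$ is bijective by \eqref{eq:sl2}. So $y\mapsto y\al$ is bijective on $Y$. Choose $y$ with $y\al=y_0$ and put $\beta=\xi(y_0,y)$. Then $\beta\al=1$, and $y_0(\al\beta-1)\al=0$ forces $\al\beta=1$. Next, if $0\ne y\in Y^\sg$, then \eqref{eq:sl2} gives
\[0\ne(\ad u_1(y))^2u_{\bar12}(1)=-u_{12}(\xi(y,y)).\]
Finally, the spaces $u_i(Y)$ generate $\cL$. Hence the support of $Y$ generates $\G$, and the given external grading is the one induced from $X$.
\end{proof}

\subsection{The similarity theorem}

Forms $\xi$ on $Y$ over $(\cA,-)$ and $\xi'$ on $Y'$ over $(\cA',-)$ are \emph{similar} if there are an $\F$-algebra isomorphism $\theta_1:\cA\to\cA'$, an additive bijection $\theta:Y\to Y'$ and a unit $\gm\in\cA'$ such that
\begin{equation}\label{eq:similar}
\theta(y\al)=\theta(y)\theta_1(\al)\quad\text{and}\quad\xi'(\theta y,\theta z)=\gm\,\theta_1(\xi(y,z))
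\end{equation}
for $y,z\in Y$ and $\al\in\cA$. No condition involving gradings is imposed.

\begin{theorem}[\textbf{Similarity theorem}]\label{thm:similar}
Let $\xi$ be a division $\G$-form and $\xi'$ a division $\G'$-form, and let $r,r'\ge1$.
\begin{itemize}
\item[(a)] If $\xi$ and $\xi'$ are similar, then $\cS_r(\xi)\simeq\cS_r(\xi')$.
\item[(b)] Suppose that $\G$ and $\G'$ are torsion-free and that $\cS_r(\xi)\simeq\cS_{r'}(\xi')$. Then $r=r'$, and if $r\ge2$ the forms $\xi$ and $\xi'$ are similar.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Taking $y=y_0\al$ and $z=y_0$ in \eqref{eq:similar} gives $\gm=\xi'(\theta y_0,\theta y_0)=\bar\gm$ and $\overline{\theta_1(\al)}\gm=\gm\theta_1(\bar\al)$. So \eqref{eq:similar} remains true on $X$ if we extend $\theta$ semilinearly by $\theta x_i=x_i'$ and $\theta x_\bi=x'_\bi\gm$ for $i\le r$. Then $\theta U(x,y)\theta^{-1}=U(\theta(x)\gm^{-1},\theta y)$. Conjugation by $\theta$ thus maps $u_i(Y)$ onto $u_i'(Y')$, and hence $\cB$ onto $\cB'$.

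(b) Theorem \ref{thm:iso} provides an isotopy $\psi$, so $r=r'$. The map $a$ in Definition \ref{def:isotopy} is a signed permutation of the $\ep_i$, and therefore lies in $W$. By Section \ref{subsec:basics}, we may assume that $a$ is the identity. Let $r\ge2$. Define linear bijections $\eta_i:Y\to Y'$ and $\eta_{ij}:\cA\to\cA'$ $(j\ne i,\bi)$ by
\[\psi u_i(y)=u_i'(\eta_iy),\qquad\psi u_{ij}(\al)=u'_{ij}(\eta_{ij}\al).\]
They send homogeneous elements to homogeneous elements. Put $\theta=\eta_1$. Then $\beta=\eta_{\bar12}(1)$ and $\gm=\xi'(\theta y_0,\theta y_0)$ are units.

By \eqref{eq:u1}, $\eta_2(y\al)=\theta(y)\eta_{\bar12}(\al)$, and in particular $\eta_2(y)=\theta(y)\beta$. Hence $\theta(y\al)=\theta(y)\theta_1(\al)$, where $\theta_1(\al)=\eta_{\bar12}(\al)\beta^{-1}$. Since $Y'$ is a faithful module, the linear bijection $\theta_1$ is an algebra isomorphism. By \eqref{eq:u2},
\[\eta_{12}(\xi(y,z))=\xi'(\theta y,\theta z)\beta.\]
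The case $y=y_0$, $z=y_0\al$ gives $\eta_{12}(\al)=\gm\theta_1(\al)\beta$. Substituting this back yields \eqref{eq:similar}.
\end{proof}

\section{UNITARY LIE $n$-TORI}\label{sec:ntori}

Throughout this chapter, \emph{$n\ge1$ and every element of $\F$ is a square}. Let $L=\Z^n$ and $V=L/2L$.

\subsection{Configurations}

A \emph{configuration} is a pair $(\kappa,M)$, where $\kappa:V\to\Z_2$ is a quadratic form and $0\in M\subseteq\kappa^{-1}(0)$. Let $\kappa_p$ be the polar form of $\kappa$, and let $\rad\kappa=\{\lm\in V\mid\kappa(\lm)=0,\ \kappa_p(\lm,V)=0\}$. We write $\hM$, $L_-$ and $\Gamma$ for the inverse images in $L$ of $M$, $\kappa^{-1}(1)$ and $\rad\kappa$.

\begin{pgraph}\label{pg:construction}\ptitle{The algebras $\cS_r(\kappa,M)$}
We recall the construction in \cite[7.2.1]{AB}. Let $(\cA,-)$ be an $L$-graded associative algebra with involution, in which each $\cA^\sg$ is spanned by a unit $t^\sg$ and
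\[\overline{t^\sg}=(-1)^{\kappa(\sg)}t^\sg,\qquad t^\sg t^\tau=(-1)^{\kappa_p(\sg,\tau)}t^\tau t^\sg.\]
For $\lm\in M$, choose a representative $\tau_\lm\in L$ and $0\ne\gm_\lm\in\cA^{\tau_\lm}$, with $\tau_0=0$ and $\gm_0=1$. Let $Y$ have an orthogonal basis $\{y_\lm\}_{\lm\in M}$, where $y_\lm$ has degree $\frac12\tau_\lm$ and $\xi(y_\lm,y_\lm)=\gm_\lm$. Then $\cS_r(\kappa,M):=\cS_r(\xi)$ is a centreless Lie $n$-torus with $\G=\langle\frac12\hM\rangle$, and
\begin{equation}\label{eq:supports}
\G_{\ep_1}=\tfrac12\hM,\qquad\G_{2\ep_1}=L_-,\qquad\G_{\ep_1+\ep_2}=L\ \text{ if }r\ge2.
\end{equation}
For $r\ge1$, its bi-isomorphism class depends only on the $\GL(V)$-orbit of $(\kappa,M)$ \cite[Cor.~6.6.4\,(a), Prop.~7.1.4 and 7.1.10]{AB}. For $r\ge3$, these orbits correspond bijectively to the bi-isomorphism classes of all centreless Lie $n$-tori of type $\BCr$ \cite[Thm.~7.2.4]{AB}.
\end{pgraph}

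Two configurations are \emph{affinely equivalent} if some affine bijection $\varphi$ of $V$ satisfies $\kappa'\circ\varphi=\kappa$ and $\varphi(M)=M'$. By a \emph{quadric} we mean the zero set of a polynomial function of degree at most $2$ on $V$. The affine equivalence classes are just the orbits of the affine group on pairs consisting of a quadric and a nonempty subset of it.

\subsection{Statement of the classification theorem}

\begin{theorem}[\textbf{Classification up to isomorphism}]\label{thm:class}
Let $r,r'\ge1$. The Lie algebras $\cS_r(\kappa,M)$ and $\cS_{r'}(\kappa',M')$ are isomorphic if and only if $r=r'$ and, after interchanging the two configurations if necessary, one of the following holds:
\begin{itemize}
\item[(i)] $(\kappa,M)$ and $(\kappa',M')$ are affinely equivalent;
\item[(ii)] $r=1$, $|M|=1$, $|M'|=2$, and $\kappa=\kappa'=0$;
\item[(iii)] $r=1$, $|M|=1$, $|M'|=2$, $\kappa$ is a product $\ell_1\ell_2$ of two independent linear forms, and $\kappa'$ is a nonzero linear form.
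\end{itemize}
In particular, for $r\ge3$ the centreless Lie $n$-tori of type $\BCr$ are classified, both up to isomorphism and up to isotopy, by the affine equivalence classes of configurations.
\end{theorem}

\subsection{Proof of sufficiency}

\begin{pgraph}\ptitle{Case (i)}
An affine equivalence $\varphi$ is translation by $\lm=\varphi^{-1}(0)\in M$ followed by a linear map. By \ref{pg:construction}, we need only treat the translation. The involution $\al\mapsto\gm_\lm^{-1}\bar\al\gm_\lm$ of $\cA$ has quadratic form $\kappa+\kappa_p(\cdot,\lm)=\kappa(\cdot+\lm)$. The form $\gm_\lm^{-1}\xi$ is hermitian for this involution. One of its diagonal entries is $1$, and their degrees represent $M+\lm$. As it is similar to $\xi$, Theorem \ref{thm:similar}\,(a) gives $\cS_r(\kappa,M)\simeq\cS_r(\kappa(\cdot+\lm),M+\lm)$.
\end{pgraph}

\begin{pgraph}\ptitle{Cases (ii) and (iii)}
These are versions of the classical coincidences $\mathrm D_2=\mathrm A_1\times\mathrm A_1$ and $\mathrm D_3=\mathrm A_3$. Each of the four kinds of configuration involved is a single $\GL(V)$-orbit, so one isomorphism suffices in each case.

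When $r=1$, the rules for $U$ give
\[[[u_i(x),u_\bi(y)],u_i(z)]=-u_i(\{x,y,z\}),\]
where $\{x,y,z\}=x\xi(y,z)+z\xi(y,x)-y\xi(x,z)$. By skew-symmetry and the Jacobi identity, this determines the Lie triple system $T=u_1(Y)\oplus u_2(Y)$. It also determines $\cS_1(\xi)=[T,T]\oplus T$, because this algebra is centreless and so $[T,T]$ acts faithfully on $T$.

Since $|M|=1$, we have $Y=\cA$ and $\xi(x,y)=\bar xy$. Let $\ell$ be any nonzero linear form in case (ii), and let $\ell=\ell_1+\ell_2$ in case (iii). Write $\cA=\cK\oplus\cP$, where $\cK$ and $\cP$ are spanned by the $t^\sg$ with $\ell(\sg)=0$ and $\ell(\sg)=1$ respectively. Then $\cK$ is a commutative torus on a sublattice $L_1$ of index $2$. Its quadratic form is zero in case (ii), and nonzero and linear in case (iii). All elements of $\cP$ are symmetric, so $sk=\bar ks$ for $s\in\cP$ and $k\in\cK$.

Let $p:\cA\to\cK$ be the projection. Let $\iota$ be the automorphism equal to $1$ on $\cK$ and $-1$ on $\cP$, and put $x^*=\iota(\bar x)$. View $\cA$ as a $\cK$-module by left multiplication. Then
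\[\xi'(x,y)=p(yx^*)\]
is a hermitian form over $\cK$. If $\ell(\sg)=1$, it has the orthogonal basis $1,t^\sg$, with diagonal entries $1$ and $-(t^\sg)^2$. Since $2\sg\notin2L_1$, we have $\cS_1(\xi')\simeq\cS_1(\kappa',M')$.

We next verify the identity
\begin{equation}\label{eq:quaternion}
zy^*x=p(zy^*)x+p(yx^*)z-p(zx^*)y\qquad(x,y,z\in\cA).
\end{equation}
For $y=1$, $z=k+s$ and $x=l+s'$, with $k,l\in\cK$ and $s,s'\in\cP$, both sides equal $kl+ks'+\bar ls+ss'$. For $t=t^\tau$, the element $tt^*=\pm t^2$ is central and lies in $\cK$. So replacing $x,y,z$ by $xt,yt,zt$ multiplies both sides on the right by $tt^*t$. This proves \eqref{eq:quaternion} for $y=t^\tau$, and hence in general.

Since $\cP$ is symmetric, $xy^*-\overline{xy^*}=p(xy^*)-p(yx^*)$. Using \eqref{eq:quaternion}, we get
\[\{x,\iota y,z\}=(xy^*-\overline{xy^*})z+zy^*x=p(zy^*)x+p(xy^*)z-p(zx^*)y.\]
The last expression is the triple product $\{x,y,z\}'$ of $\xi'$. Applying $\iota$ gives $\{\iota x,y,\iota z\}=\iota\{x,y,z\}'$ as well. Therefore $u_1'(x)\mapsto u_1(x)$, $u_2'(y)\mapsto u_2(\iota y)$ extends to an isomorphism $\cS_1(\xi')\to\cS_1(\xi)$.
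\end{pgraph}

\subsection{Proof of necessity}

Let $Z$ be the ring of symmetric central elements of $\cA$. It is spanned by the $t^\sg$ with $\sg\in\Gamma$.

\begin{lemma}\label{lem:centroid}
Let $m=|M|$. Unless $\kappa=0$ and $m=2$, the centroid of $\cS=\cS_1(\kappa,M)$ is $Z$. The rank of $\cS$ over $Z$ is $(m+2)(2m+3)$ if $\kappa=\ell_1\ell_2$ with $\ell_1,\ell_2$ independent, and it is $(m+2)^2-1$ if $\kappa$ is nonzero and linear.
\end{lemma}

\begin{proof}
Let $K$ be the quotient field of $Z$. Then $\cA\otimes_ZK$ is a finite-dimensional division algebra whose degree $q$ is a power of $2$, and its symmetric central elements form $K$. The algebra $\cS$ embeds in $\cS\otimes_ZK$, which is the derived algebra of the skew-adjoint matrices of size $m+2$ over $\cA\otimes_ZK$. Over an algebraic closure of $K$ this becomes $\mathfrak{sl}_N$, $\mathfrak{so}_N$ or $\mathfrak{sp}_N$, where $N=(m+2)q\ge3$. The case $\mathfrak{so}_4$ occurs only for $\kappa=0$ and $m=2$. In all other cases $\cS\otimes_ZK$ is central simple over $K$.

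As $\cS$ is perfect, its centroid is commutative and hence consists of $Z$-linear maps. Each of these is therefore multiplication by an element of $K$. That element lies in $Z$, because it preserves the free $Z$-module $u_1(Y)$. In the two cases of the last statement, the split algebras are $\mathfrak{so}_{2m+4}$ and $\mathfrak{sl}_{m+2}$.
\end{proof}

\begin{pgraph}\label{pg:affine}\ptitle{The affine map}
Suppose that the two algebras in Theorem \ref{thm:class} are isomorphic. As in the proof of Theorem \ref{thm:similar}\,(b), $r=r'$ and there is an isotopy for which $a$ is the identity. Thus $\G_\mu'=b(\G_\mu)+c(\mu)$. By \eqref{eq:supports}, the affine bijection $\varphi(\sg)=b(\sg)+2c(\ep_1)$ from $\G$ to $\G'$ satisfies
\begin{equation}\label{eq:phi}
\varphi(\hM)=\hM'\quad\text{and}\quad\varphi(L_-)=L'_-.
\end{equation}
In particular $\varphi(0)\in L$. So \emph{if $b(L)=L$, then $\varphi$ induces an affine equivalence of the configurations}. For $r\ge2$, \eqref{eq:supports} shows that $L$ is a coset of $b(L)$. Hence $b(L)=L$, and (i) holds.
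\end{pgraph}

\begin{pgraph}\ptitle{The case $r=1$}
By \eqref{eq:phi}, $\kappa=0$ if and only if $\kappa'=0$. Using the isomorphism in (ii), we may replace any configuration with zero form and two points by the one with zero form and one point. Then Lemma \ref{lem:centroid} applies to both algebras. An isotopy carries centroid elements of degree $\sg$ to ones of degree $b(\sg)$, so $b(\Gamma)=\Gamma'$. If $\kappa=\kappa'=0$, this says that $b(L)=L$, and we are done. So assume that $\kappa,\kappa'\ne0$.

If $\hM\cup L_-$ and $\hM'\cup L'_-$ both generate $L$, then so do their sets of differences, and \eqref{eq:phi} again gives $b(L)=L$. Otherwise we may suppose that a nonzero linear form $\ell$ vanishes on $M\cup\kappa^{-1}(1)$. Then $\kappa$ vanishes where $\ell=1$, so $\kappa=(1+\ell)\ell_1$ with $\ell_1$ linear and independent of $\ell$. Putting $\ell_2=\ell+\ell_1$, we obtain
\[\kappa=\ell_1\ell_2\quad\text{and}\quad M\subseteq\rad\kappa.\]
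Now $L_-$ is a single coset of $\Gamma$, so $L_-'$ is a single coset of $\Gamma'$. Hence $\kappa'$ induces the characteristic function of a nonzero point on $V/\rad\kappa'$. This function has degree $s=\dim(V/\rad\kappa')$, so $s$ is $1$ or $2$. Let $m=|M|$ and $m'=|M'|$. Counting the cosets of $\Gamma$ in $\G_{\ep_1}$ and of $\Gamma'$ in $\G'_{\ep_1}$ gives $4m=2^sm'$.

If $s=1$, then $\kappa'$ is linear and $m'=2m$. Comparing ranks over the centroids, we get $(m+2)(2m+3)=(2m+1)(2m+3)$. So $m=1$, and (iii) holds.

If $s=2$, then $\kappa'$ is also a product of two independent linear forms. The coset $\varphi(\Gamma)$ of $\Gamma'$ contains $\hM'$, and hence $0$. So $\varphi(\Gamma)=\Gamma'$ and $M'\subseteq\rad\kappa'$. Thus the subsets $\hM/2\Gamma$ of $\Gamma/2\Gamma$ and $\hM'/2\Gamma'$ of $\Gamma'/2\Gamma'$ are affinely equivalent. They are the inverse images of $M$ and $M'$ under linear surjections onto $\rad\kappa$ and $\rad\kappa'$.

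For a nonempty subset $P$ of a finite $\Z_2$-space $H$, consider the quotient of $H$ by $\{x\mid x+P=P\}$, together with the image of $P$ in it. This reduced pair does not change when $P$ is replaced by its inverse image under a linear surjection. Together with $\dim H$, it determines $(H,P)$ up to affine equivalence. Both radicals have dimension $n-2$, so some affine bijection $\rad\kappa\to\rad\kappa'$ carries $M$ to $M'$. Write $V$ as $\Z_2^2\times\rad\kappa$ and as $\Z_2^2\times\rad\kappa'$, with each form equal to the product of the first two coordinates. Extending the bijection by the identity on $\Z_2^2$ gives (i).

The last statement of Theorem \ref{thm:class} follows from \ref{pg:construction} and Theorem \ref{thm:iso}.\qed
\end{pgraph}

\begin{example}
Let $n=3$. Up to affine equivalence there are five nonempty quadrics. The table gives the number of affine classes and of $\GL(V)$-orbits of configurations on each.
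\[
\begin{array}{|l|c|c|}\hline
\text{quadric}&\text{affine classes}&\GL(V)\text{-orbits}\\\hline\hline
\text{two points}&2&2\\\hline
\text{four coplanar points}&4&4\\\hline
\text{four independent points}&4&4\\\hline
\text{six points}&9&12\\\hline
V&9&10\\\hline
\end{array}
\]
In the first three rows the stabilizer of the quadric induces its full symmetric group. In the fourth it induces all permutations preserving a partition into three pairs. In the last, a subset is determined by its size, except that there are two kinds of size $4$. The final column counts subsets with a marked point.

So for $r\ge3$, the $32$ bi-isomorphism classes of centreless Lie $3$-tori of type $\BCr$ fall into exactly $28$ isomorphism classes. The algebras $\cS_r(\kappa,M)$ form $28$ isomorphism classes for $r=2$, and $26$ for $r=1$.
\end{example}

\section{CONCLUSIONS}\label{sec:conclude}

We close with the limits of these results. Here $\F$ is again any field of characteristic $0$.

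\subsection{Remarks}

\begin{remark}\ptitle{Torsion}
Theorem \ref{thm:iso} fails if torsion is allowed, even for Lie tori with the same $\Dl$ and $\G$. Let $\G=\Z_2^4$ with basis $\sg_1,\dots,\sg_4$, and let $\cA=\F$. Grade an orthonormal basis of $Y=\F^6$ by either of the sets
\[\{0,\sg_1,\sg_2,\sg_3,\sg_4,\sg_1+\sg_2\},\qquad\{0,\sg_1,\sg_2,\sg_3,\sg_4,\sg_1+\sg_2+\sg_3+\sg_4\}.\]
This gives two Lie torus structures on the same algebra $\cS_r(\xi)$. An isotopy would carry one set to the other by an affine map. But only the first set contains four distinct elements with sum $0$.
\end{remark}

\begin{remark}\ptitle{Pre-division algebras}
The theorem also fails if (D2) is required only of some element of each nonzero space $\cL_\mu^\sg$. With $\G=0$, the algebra $\mathfrak{sl}_4(\F)=\mathfrak{sl}_2(\mathrm{Mat}_2(\F))$ then has both type $\mathrm A_3$ and type $\mathrm A_1$.
\end{remark}

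\begin{remark}\ptitle{Low rank}
Cases (ii) and (iii) of Theorem \ref{thm:class} show that the condition $r\ge2$ in Theorem \ref{thm:similar}\,(b) is needed. We have determined the coincidences for $r=1$ only for $n$-tori over quadratically closed fields. For $r\le2$ there are also division graded Lie algebras that are not unitary. Theorem \ref{thm:iso} applies to them, but we do not describe their structure.
\end{remark}

\end{document}
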